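\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}

\title[The Khovanov stable homotopy type]{Paths, words and the Khovanov stable homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Lipshitz and Sarkar \cite{ls}, and Hu, Kriz and Kriz \cite{hkk}, refined Khovanov homology \cite{kh} to a spectrum whose stable homotopy type is a link invariant. Lawson, Lipshitz and Sarkar \cite{lls,cube} later showed that the two spectra agree, and simplified the construction. The aim of this note is a simpler proof of the main theorem of \cite{hkk} (Theorem 1.2 there, together with its more specific form, Theorem 5.4).

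\begin{theorem}[\cite{ls,hkk}]\label{main}
For every oriented link diagram $D$ there is an explicit symmetric spectrum $M(D)$ with the following properties.
\begin{enumerate}
\item If $D$ and $D'$ represent isotopic oriented links, then $M(D)\simeq M(D')$.
\item Under the equivalence between the derived categories of $H\Z$-modules and of chain complexes, $H\Z\wedge M(D)$ corresponds to the Khovanov complex of $D$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Comments:} 1. A wedge of Moore spectra would also satisfy (1) and (2), so it matters which spectrum is meant. Proposition \ref{compare} shows that $M(D)$ is equivalent to the spectrum $\Sigma^{-n_-}C_n\Delta_D$ of \cite{hkk}. That identification is not used in proving (1) and (2).

2. As in \cite{hkk}, the Khovanov complex is taken in its homological form, dual to the cochain complex of \cite{kh}. The version of the theorem for modules over connective $K$-theory $k$ follows by taking $k\wedge M(D)$, since $H\Z\wedge_k(k\wedge M(D))\simeq H\Z\wedge M(D)$. The separate theorem of \cite{hkk} on modular functors is neither used nor discussed here.

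\medskip
The shortest proof known to us combines the construction of \cite{lls,cube} with the invariance argument of \cite{ls}. It has three steps, and we replace the main argument in each.

The first step makes the Khovanov cube coherent. This requires the ladybug matching of \cite{ls}, whose consistency is checked by a case analysis of three-dimensional faces (\cite[\S5.5]{ls}, \cite[\S6]{cube}). Alternatively, one describes the matching by homology classes on embedded tori, and specifies a composition rule for these classes (\cite{hkk}, \cite[\S8]{lls}, \cite[\S2.11]{tangles}). We keep the tori, and also the count of ``true outbound'' boundary circles from \cite{hkk}. The matching is then read off from the Seifert form, and composition is just concatenation of paths. The result is an ordinary finite category.

The second step produces a spectrum. This has been done with framed flow categories \cite{ls}, with the Elmendorf--Mandell machine and its rectification theorem \cite{hkk}, and with a thickened cube or homotopy coherent box maps \cite{lls}. We write down a strictly commuting cube of spectra and take mapping cones. The formula combines the construction of Barratt and Eccles \cite{be} with a classical way of making lax functors strict (cf.\ \cite{street}).

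The third step is invariance. The method of cancelling acyclic sets of generators is from \cite{ls}, and for R1 and R2 we use the usual cancellations \cite{kh,bn,ls}. For R3, the proof in \cite[Proposition 6.4]{ls} works through the $64$ resolutions of a six-crossing braid, while \cite{hkk} folds a cube of spectra, following \cite{bn}. We observe instead that both sides of the move are \emph{faces} of the cube of the braid $\sigma_1\sigma_2\sigma_1\sigma_2$. Three cancellations, and their images under a half-turn, then connect the two faces. We have not found this argument in the literature.

The three steps occupy Sections \ref{scat}, \ref{sreal} and \ref{sproof}, respectively.

\section{The Khovanov cube as a category}\label{scat}

\subsection{The surface of a diagram}\label{surface}
Let $D\subset S^2$ be a link diagram with $n$ crossings, contained in disjoint disks $B_1,\dots,B_n$. We name the resolutions of a crossing as in \cite{hkk}, oppositely to \cite{kh}. Thus the resolution compatible with an orientation is the $1$-resolution at a positive crossing, and the $0$-resolution at a negative one. The names do not depend on the orientation, which is needed only to define the numbers $n_\pm$ of positive and negative crossings. Let $I^n$ be the poset $\{0<1\}^n$, let $|u|=\sum u_i$, and let $D_u$ be the complete resolution given by $u\in I^n$.

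Let $F\subset S^2\times\R$ be the following surface. Away from the disks $B_i$, it is $D\times\R$. Over $B_i$, it is vertical over the $0$-resolution at heights $\le-\frac12$, vertical over the $1$-resolution at heights $\ge\frac12$, and a standard saddle in between. Choose smooth functions $h_u:S^2\to\R$ such that $h_u<h_v$ for $u<v$, and
$$h_u|_{B_i}\le -1\ \text{ if $u_i=0$},\qquad h_u|_{B_i}\ge 1\ \text{ if $u_i=1$}.$$
For example, take $h_u=|u|+(n+1)\sum(2u_i-1)\rho_i$, where the $\rho_i\geq 0$ have disjoint supports and $\rho_i=1$ on $B_i$. The graph $S_u$ of $h_u$ is a sphere meeting $F$ transversally in a copy of $D_u$. For $u<v$, let $F_{uv}$ be the part of $F$ between $S_u$ and $S_v$. Then
$$F_{uw}=F_{uv}\cup F_{vw}\qquad(u<v<w).$$
If $u<v$ is an edge of the cube, $F_{uv}$ consists of one pair of pants and some annuli.

Regard $S^2\times\R$ as $S^3$ minus two points, and fix an orientation of $S^3$. The surface $F$ is properly embedded in a simply connected $3$-manifold, hence two-sided, and we orient it as well.

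\subsection{States and paths}\label{states}
A \emph{state} over $u$ is a coorientation in $F$ of each circle of $D_u$. We label a circle $1$ if it is cooriented upward, and $x$ if it is cooriented downward. An \emph{exit} of a subsurface of $F$ is a boundary circle whose coorientation points out of it.

Let $u<v$ be an edge, changing the $i$'th coordinate, and let $s,t$ be states over $u,v$. We draw an \emph{arrow $s\to t$ in direction $i$} if every component of $F_{uv}$ has exactly one exit. On an annulus, this says that the label is unchanged. On the pair of pants, it says that the new labels occur as a term in
\begin{equation}\label{frob}
\begin{gathered}
1\otimes1\mapsto1,\quad 1\otimes x\mapsto x,\quad x\otimes 1\mapsto x,\quad x\otimes x\mapsto0,\\
1\mapsto1\otimes x+x\otimes1,\quad x\mapsto x\otimes x.
\end{gathered}
\end{equation}
So the arrows are the nonzero matrix entries of Khovanov's cube of abelian groups. The \emph{Khovanov complex} is the total complex of this cube, with the states over $u$ in degree $n_+-|u|$.

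A \emph{path} is a sequence of consecutive arrows, possibly empty. A path from a state over $u$ to a state over $v$ lies over a maximal chain from $u$ to $v$. The circles of the resolutions along such a chain cut $F_{uv}$ into annuli and pairs of pants.

\subsection{The Seifert form}
Let $T$ be a component of $F_{uv}$, and let $V(T)$ be the quotient of $H_1(T;\R)$ by the classes of the boundary circles. This is the first homology of the closed surface obtained by capping off $T$. A cooriented circle in $T$ is oriented, and its class in $V(T)$ is nonzero exactly when it is nonseparating. Recall the Seifert form $\theta(\alpha,\beta)=\lk(\alpha,\beta^+)$, where $\beta^+$ is the positive push-off of $\beta$. It satisfies
\begin{equation}\label{seifert}
\theta(\alpha,\beta)-\theta(\beta,\alpha)=\pm\,\alpha\cdot\beta .
\end{equation}
Put $Q(\alpha)=\theta(\alpha,\alpha)$.

\begin{lemma}\label{halves}
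The form $\theta$ descends to $V(T)$, and $Q$ vanishes on each circle of $D_w$ contained in $T$, for $u\le w\le v$. If $T$ has genus $1$, then
$$\{\gamma\in V(T)\mid \gamma\ne0,\ Q(\gamma)\ge0\}$$
has exactly two connected components, which are interchanged by $-1$.
\end{lemma}

We call these components the \emph{halves} of $T$.

\begin{proof}
A boundary circle of $T$ bounds a disk in the ball below $S_u$ or in the ball above $S_v$. Both push-offs of a cycle in the interior of $T$ miss these balls, so $\theta$ descends. A circle of $D_w$ can be pushed off $F$ within the sphere $S_w$, and disjoint circles in a sphere are unlinked. This gives the second claim.

Let $T$ have genus $1$. The circles along a maximal chain cut $T$ into planar pieces, so one of them is nonseparating. Complete its class $\alpha$ to an integral basis $\alpha,\beta$ of $V(T)$. Since $Q(\alpha)=0$,
$$Q(p\alpha+q\beta)=q\,\bigl(mp+Q(\beta)q\bigr),\qquad m=\theta(\alpha,\beta)+\theta(\beta,\alpha).$$
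By \eqref{seifert}, $m$ is odd, hence nonzero. So $Q$ is a product of two independent linear forms, and the set in question consists of two opposite closed quadrants with the origin removed.
\end{proof}

\begin{lemma}\label{paths}
Let $s,t$ be states over $u<v$, and fix a maximal chain from $u$ to $v$. There is no path from $s$ to $t$ over this chain unless every component $T$ of $F_{uv}$ satisfies
\begin{equation}\label{count}
\mathrm{genus}(T)+\#\{\text{exits of $T$}\}=1.
\end{equation}
Suppose that this holds. Then for each path and each $T$ of genus $1$, the nonseparating circles of the path in $T$ all have the same class in $V(T)$, and this class lies in a half of $T$. The paths over the chain thereby correspond bijectively to the choices of one half for each $T$ of genus $1$.
\end{lemma}

\begin{proof}
We may treat each $T$ separately. Cut it along the circles of the chain. The dual graph has a vertex for each piece, an edge for each interior circle, and a leg for each boundary circle. The pieces are planar, so its first Betti number is the genus $g$ of $T$. The states $s,t$ direct the legs. A path amounts to directing the edges so that each vertex has exactly one outgoing edge or leg. If $e$ is the number of exits, this forces
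$$e=\#\{\text{vertices}\}-\#\{\text{edges}\}=1-g,$$
which is \eqref{count}.

Now follow the outgoing edges from any vertex. If $g=0$ and $e=1$, we must reach the exit. So there is exactly one solution, in which all edges point toward the exit.

If $g=1$ and $e=0$, we must end up running around the unique cycle. So there are exactly two solutions: the cycle is directed coherently in one of two ways, and the other edges point toward it. The nonseparating circles are the edges of the cycle. Any two of them cut $T$ into two parts, with one circle pointing into each part and the other pointing out. Hence they have the same class in $V(T)$. This class is nonzero and $Q$ vanishes on it, so it lies in a half. The two solutions give opposite classes, and therefore different halves.
\end{proof}

\subsection{Definition:}
Two paths from $s$ to $t$, over possibly different chains, are \emph{equivalent} if they choose the same half of each genus $1$ component of $F_{uv}$. Let $\K(s,t)$ be the set of equivalence classes. Neither \eqref{count} nor the halves depend on a chain. So by Lemma \ref{paths}, \emph{each class has exactly one representative over each maximal chain from $u$ to $v$.}

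\begin{proposition}\label{factor}
Concatenation of paths makes the sets $\K(s,t)$ the morphisms of a category $\K$, whose objects are the states. If $u\le v\le w$ and $s,r$ are states over $u,w$, then composition is a bijection
\begin{equation}\label{ulf}
\coprod_{t\text{ over }v}\K(s,t)\times\K(t,r)\longrightarrow\K(s,r).
\end{equation}
\end{proposition}

\begin{proof}
Let $u<v<w$, and concatenate a path from $s$ to $t$ with a path from $t$ to $r$. We must show that the half chosen in a genus $1$ component $T$ of $F_{uw}$ depends only on the classes of the two paths.

If $T$ contains a nonseparating circle of $D_v$, the half is determined by the coorientation of this circle, hence by $t$. Otherwise, cutting $T$ along $D_v$ leaves exactly one piece $T'$ of genus $1$. This piece is a component of $F_{uv}$ or $F_{vw}$, and its boundary circles vanish in $V(T)$. Inclusion therefore induces a map $V(T')\to V(T)$ which preserves $\theta$, and is an isomorphism by \eqref{seifert}. The half chosen in $T$ is the image of the half chosen in $T'$. Thus composition is well defined.

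For \eqref{ulf}, represent all morphisms by paths over one maximal chain passing through $v$.
\end{proof}

\subsection{Comments:}\label{local}
1. The category $\K$ depends only on $D$, up to isotopy in $S^2$. Indeed, the conditions on the functions $h_u$ are convex, so any two sets of choices in \ref{surface} are related by an isotopy. Reversing the orientation of $F$ preserves $Q$ and negates the classes of all cooriented circles, which does not affect equivalence of paths.

2. The full subcategory of $\K$ over a face of $I^n$ is the category of the corresponding partial resolution of $D$, since the same surfaces $F_{uv}$ serve for both.

3. Adding a disjoint circle with a fixed label does not change $\K$, since it only adds an annulus to each $F_{uv}$.

\section{A strict realization, and link invariance}\label{sreal}

\subsection{Construction:}\label{words}
Call a set $P$ of states \emph{convex} if every path between two states of $P$ stays in $P$. Let $P_u$ be the set of its states over $u$. Let $P_{\ge u}$ be the full subcategory of $\K$ on its states over vertices $\ge u$.

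Let $Z$ be a pointed set. A \emph{word at $u$} is a finite sequence
$$\omega=(s_1,z_1)\cdots(s_m,z_m),$$
where each $s_j\in P$ lies over a vertex $\le u$, and $z_j\in Z\sm\{*\}$. A word defines a functor
$$\omega(-)=\coprod_{j=1}^m\K(s_j,-)$$
from $P_{\ge u}$ to finite sets. We give the elements of the $j$'th summand the \emph{color} $z_j$. Let $G_P(u,Z)$ be the groupoid whose objects are the words at $u$, and whose morphisms are the color-preserving natural isomorphisms between these functors.

This groupoid is a \emph{strict} functor of both variables. For $u\le v$, we keep the words and restrict the natural isomorphisms to $P_{\ge v}$. A pointed map $Z\to Z'$ acts by changing colors, and deleting the letters and summands whose color becomes $*$. Note that $G_P(u,*)$ is a point.

Let $S^\ell=(S^1)^{\wedge\ell}$ be the simplicial sphere, and put
$$\Delta_P(u)_\ell=\text{the diagonal of the nerve of }G_P(u,S^\ell),$$
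based at the empty word. The group $\Sigma_\ell$ permutes the factors of $S^\ell$. Each simplex of $S^1$ gives, in its own simplicial degree, a pointed map $S^\ell\to S^1\wedge S^\ell$, and these induce maps $S^1\wedge\Delta_P(u)_\ell\to\Delta_P(u)_{1+\ell}$. We obtain a strictly commuting cube $\Delta_P$ of symmetric spectra, indexed by $I^n$.

\begin{lemma}\label{spheres}
The one-letter words $(s,z)$ with $s\in P_u$ define a stable equivalence
$$\Sigma^\infty(P_u)_+\to\Delta_P(u).$$
For $u\le v$, the map $H_0\Delta_P(u)\to H_0\Delta_P(v)$ is $s\mapsto\sum_{t\in P_v}|\K(s,t)|\,t$.
\end{lemma}

\begin{proof}
If $s\in P$ lies over a vertex $\le u$, then by \eqref{ulf} and convexity,
$$\K(s,-)\cong\coprod_{t\in P_u}\K(s,t)\times\K(t,-)\quad\text{on $P_{\ge u}$}.$$
So every word at $u$ is isomorphic to one whose states all lie over $u$. The only morphisms between states over $u$ are identities. By the Yoneda lemma, the isomorphisms between such words are therefore the permutations of letters.

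These words form an equivalent subgroupoid of $G_P(u,Z)$, naturally in $Z$. Taking $Z=S^\ell$, we see that $\Delta_P(u)_\ell$ is weakly equivalent to the Barratt--Eccles space $\Gamma^+Y$, where $Y=(P_u)_+\wedge S^\ell$. Filter $\Gamma^+Y$ by word length. The first stage is $Y$, and the $m$'th quotient is $(E\Sigma_m)_+\wedge_{\Sigma_m}Y^{\wedge m}$, which has no reduced homology below degree $m\ell$. For $\ell\ge2$, the space $\Gamma^+Y$ is a connected monoid with $H_1=0$, hence simply connected. So $Y\to\Gamma^+Y$ is $(2\ell-1)$-connected. Our map is thus an isomorphism on stable homotopy groups, and hence a stable equivalence \cite[Theorem 3.1.11]{hss}.

Next, count the elements of $\omega(t)$ of each color, for each $t\in P_v$. This defines maps from $\Delta_P(v)_\ell$ to the reduced free abelian group on $(P_v)_+\wedge S^\ell$, and so a map from $\Delta_P(v)$ to the Eilenberg--Mac Lane spectrum of $\Z[P_v]$. On $\Sigma^\infty(P_v)_+$ it is the Hurewicz map, so it induces the identification $H_0\Delta_P(v)=\Z[P_v]$. It sends the word $(s,z)$ to $\sum_t|\K(s,t)|\,(t,z)$, which proves the formula.
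\end{proof}

\subsection{The total cofiber}
For a cube of spectra, let $C_n$ denote the result of taking mapping cones in each of the $n$ directions in turn. The order is immaterial, and $C_n$ preserves equivalences and cofiber sequences. Put
$$\br{P}=\Sigma^{-n}C_n\Delta_P .$$
When $P$ is the set of all states of $D$, we write $\Delta$ and $\br{D}$ for $\Delta_P$ and $\br{P}$. These do not involve an orientation of $D$. For oriented $D$, define
$$M(D)=\Sigma^{n_+}\br{D}=\Sigma^{-n_-}C_n\Delta .$$

The next statement only relates this definition to the literature, and may be skipped. The construction of \cite{hkk} involves one global choice, between the left and right ladybug matchings.

\begin{proposition}\label{compare}
For either choice of matching, there is an orientation of $S^3$ for which $\Delta$ is equivalent to the cube $\Delta_D$ of \cite{hkk}, for all $D$.
\end{proposition}

\begin{proof}
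By \eqref{ulf}, the matrices of sets $\K(s,t)$ form a $2$-functor from $I^n$ to the Burnside category, called $\mathcal S_2$ in \cite{hkk}. Such a $2$-functor is determined up to isomorphism by its values on vertices, edges and square faces \cite[Proposition 4.3]{cube}. On vertices and edges, ours is Khovanov's.

On a square, the bijection between the paths over the two chains is forced, unless $F_{uv}$ has a component of genus $1$. This is the ladybug configuration of a circle and two arcs with linked endpoints, and the two possible bijections are the left and right matchings. All these configurations are isotopic in $S^2$, so our rule gives the same matching for all of them. The nonseparating circles $\alpha,\beta$ of the two chains have intersection number $\pm1$, so $Q(p\alpha+q\beta)=\pm pq$. Reversing the orientation of $S^3$ negates $Q$, and therefore switches the matching. Finally, the $2$-functor of \cite{hkk} is isomorphic to the one defined by the ladybug matching \cite[Lemma 8.1]{lls}. So the $2$-functors agree for one of the two orientations.

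The cube $\Delta_D$ is obtained by applying the $K$-theory functor of \cite{em} to the associated lax cube of groupoids of finite sets over $P_u$, and then rectifying. Here $P$ is the set of all states. Under concatenation, the groupoids $G_P(u,S^0)$ form a strict cube of permutative categories. By \eqref{ulf}, evaluating words on $P_u$ is a pseudonatural equivalence from this cube to the lax one. The $K$-theory functor respects $2$-cells and is equivalent to Segal's \cite[Theorem 1.1]{em}. Hence $\Delta_D$ is equivalent to Segal's construction \cite{segal} applied to the strict cube $G_P(-,S^0)$.

It remains to compare this with $\Delta$. For finite $Z$, send a word to the system of its subwords with colors in $A$, for $A\subseteq Z\sm\{*\}$, together with the shuffle isomorphisms. This maps $G_P(u,Z)$ to Segal's category at $Z$, strictly naturally in $u$ and $Z$. It is an equivalence, since both sides are equivalent to $G_P(u,S^0)^{Z\sm\{*\}}$ by taking the subwords of a single color.
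\end{proof}

We can now state invariance in the form in which it will be proved.

\begin{theorem}\label{inv}
If the oriented diagrams $D$ and $D'$ differ by a Reidemeister move, then
$$\Sigma^{n_+(D)}\br{D}\simeq\Sigma^{n_+(D')}\br{D'}.$$
\end{theorem}

\section{Proof of the main theorem}\label{sproof}

Two properties of the spectra $\br{P}$ are needed.

\begin{lemma}\label{face}
Let $P$ be convex and lie over the face $u_i=\epsilon$. Let $P'$ be the same set of states, regarded as states of the diagram in which the $i$'th crossing has been given its $\epsilon$-resolution. Then $\br{P}\simeq\Sigma^{-\epsilon}\br{P'}$.
\end{lemma}

\begin{proof}
On the given face, $\Delta_P$ is $\Delta_{P'}$ by \ref{local}. On the opposite face it is contractible, by Lemma \ref{spheres}. So its cone in direction $i$ is equivalent to $\Sigma^{1-\epsilon}\Delta_{P'}$.
\end{proof}

\begin{lemma}\label{cancel}
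Let $P$ be convex, and let $N\subseteq P$. Assume that
\begin{enumerate}
\item no arrow goes from $N$ to $P\sm N$, or no arrow goes from $P\sm N$ to $N$;
\item for some $i$, each state of $N$ is joined to exactly one other state of $N$ by an arrow in direction $i$.
\end{enumerate}
Then $P\sm N$ is convex, and $\br{P}\simeq\br{P\sm N}$.
\end{lemma}

In this situation, we say that $N$ \emph{cancels along $i$}.

\begin{proof}
Write $\{N,P\sm N\}=\{U,W\}$, where no arrow goes from $U$ to $W$. Then $U$ and $W$ are convex, and there is no morphism from a state of $U$ to a state of $W$. So the functor of a word with states in $U$ is empty on $W$. We obtain maps of cubes
$$\Delta_U\to\Delta_P\to\Delta_W.$$
The first is the inclusion of words. The second deletes the letters with states in $U$, and restricts natural isomorphisms to $W$. The composite is constant. By Lemma \ref{spheres}, at each vertex this sequence is equivalent to the cofiber sequence of suspension spectra of
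$$(U_u)_+\to(P_u)_+\to(W_u)_+.$$
Hence $\br{U}\to\br{P}\to\br{W}$ is a cofiber sequence.

By (2) and Lemma \ref{spheres}, every edge of $\Delta_N$ in direction $i$ is a map between wedges of sphere spectra which is an isomorphism on $H_0$. These edges are therefore equivalences, and $\br{N}\simeq*$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{inv}:}
Each move takes place in a disk. Name the crossings in the disk $a,b,\dots$. The \emph{type} of a state is the list of those which have the $1$-resolution. If the resolution has a closed circle inside the disk, we record its label as a subscript. Arrows in the directions of the other crossings preserve types. We use a type to denote the set of all states of that type.

Condition (2) of Lemma \ref{cancel} will always follow from one of two consequences of \eqref{frob}: \emph{splitting off a circle labelled $x$, and absorbing a circle labelled $1$, are both bijections of states.}

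\medskip
\noindent
{\bf The R1 move:} Let $D'$ be $D$ with a kink, whose crossing is $a$.

If $a$ is positive, the types are $\emptyset,a_1,a_x$. The set $\{\emptyset,a_x\}$ cancels along $a$, since no arrow enters it from $a_1$. By Lemma \ref{face} and \ref{local}, we get $\br{D'}\simeq\br{a_1}\simeq\Sigma^{-1}\br{D}$. Here $n_+(D')=n_+(D)+1$.

If $a$ is negative, the types are $\emptyset_1,\emptyset_x,a$. The set $\{\emptyset_1,a\}$ cancels along $a$, since no arrow leaves it. So $\br{D'}\simeq\br{\emptyset_x}\simeq\br{D}$, and $n_+(D')=n_+(D)$.

\medskip
\noindent
{\bf The R2 move:} Let $D'$ have the two additional crossings. Name them $a,b$ so that type $a$ has a closed circle, while type $b$ gives back $D$. The types are $\emptyset,a_1,a_x,b,ab$.

The set $\{a_1,ab\}$ cancels along $b$, since no arrow leaves it. In what remains, $\{\emptyset,a_x\}$ cancels along $a$, since no arrow enters it from $b$. Thus $\br{D'}\simeq\br{b}\simeq\Sigma^{-1}\br{D}$, and $n_+(D')=n_+(D)+1$.

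\medskip
\noindent
{\bf The R3 move:} This move preserves $n_+$, so we may forget orientations and prove $\br{D}\simeq\br{D'}$. Let $\sigma_1,\sigma_2$ be the generators of the braid group on three strands, with the crossing chosen so that the $0$-resolution is the identity. Their $1$-resolutions are the cup-cap tangles $e_1,e_2$.

Viewing the strand of intermediate height as the middle strand, any R3 move is $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ or the same relation between the inverses. The second follows from the first by R2 moves. So let $D$ contain $\sigma_1\sigma_2\sigma_1$, and let $D'$ contain $\sigma_2\sigma_1\sigma_2$ in its place.

Let $E$ be the unoriented diagram which instead contains
$$\underset{a}{\sigma_1}\ \underset{b}{\sigma_2}\ \underset{c}{\sigma_1}\ \underset{d}{\sigma_2},$$
with crossings named as shown. \emph{The $0$-resolution of $d$ gives $D$, and the $0$-resolution of $a$ gives $D'$.} The resolutions of this braid are as follows.
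$$
\begin{array}{c|l|l}
\text{arcs}&\text{no closed circle}&\text{one closed circle}\\ \hline
\mathrm{id}&\emptyset&\\
e_1&a,\ c,\ abc&ac\\
e_2&b,\ d,\ bcd&bd\\
e_1e_2&ab,\ ad,\ cd,\ abcd&abd,\ acd\\
e_2e_1&bc&
\end{array}
$$
Let $P$ be the set of states of $E$ whose type contains neither $abc$ nor $bcd$, and whose closed circle, if there is one, is labelled $x$. Explicitly, $P=P_0\cup N_1\cup N_2$, where
\begin{align*}
P_0&=\{\emptyset,\ a,\ b,\ c,\ ab,\ bc,\ (ac)_x\},\\
N_1&=\{cd,\ (acd)_x\},\\
N_2&=\{d,\ ad,\ (bd)_x,\ (abd)_x\}.
\end{align*}
The saddle at $d$ misses the closed circle of $ac$, and the saddle at $a$ misses the closed circle of $bd$. So arrows in these directions preserve the label of that circle. It follows that no arrow enters $P$ from its complement, and hence $P$ is convex.

We make three cancellations. In each case, no arrow leaves the cancelled set within the set from which it is removed.
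\begin{enumerate}
\item The set $N_1$ consists of the states of $P$ whose type contains $cd$. It cancels along $a$, which splits off a circle labelled $x$.
\item The set $N_2$ consists of the remaining states whose type contains $d$. It cancels along $b$, which splits off a circle labelled $x$ and pairs $d$ with $(bd)_x$, and $ad$ with $(abd)_x$. Thus $\br{P}\simeq\br{P_0}$.
\item The states of $E$ with the $0$-resolution at $d$ form the set $P_0\cup\{(ac)_1,abc\}$. In it, $\{(ac)_1,abc\}$ cancels along $b$, which absorbs a circle labelled $1$. By Lemma \ref{face}, $\br{D}\simeq\br{P_0}$.
\end{enumerate}
Therefore $\br{P}\simeq\br{D}$.

A half-turn of the disk preserves the braid $\sigma_1\sigma_2\sigma_1\sigma_2$, and interchanges $a$ with $d$ and $b$ with $c$. The list of types defining $P$ is invariant under this interchange. The three steps used nothing about the diagram outside the disk, so they remain valid with the letters interchanged, and then give $\br{P}\simeq\br{D'}$. Hence $\br{D}\simeq\br{D'}$.
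\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{main}:}
Part (1) follows from Theorem \ref{inv}, Comment 1 of \ref{local}, and Reidemeister's theorem.

For (2), filter the total cofiber by $|u|$. By Lemma \ref{spheres}, the filtration quotients of $M(D)$ are wedges of spheres, with one sphere of dimension $n_+-|u|$ for each state over $u$. The resulting cellular chain complex is the total complex of the cube $H_0\Delta$. By the same lemma and \ref{states}, this is the Khovanov complex.

The equivalence of derived categories \cite[IV.2]{ekmm} takes homotopy groups of $H\Z$-modules to homology groups of complexes. The complex corresponding to $H\Z\wedge M(D)$ therefore has the same homology as the Khovanov complex. Complexes of abelian groups with isomorphic homology are isomorphic in the derived category, so the proof is complete.
\qed

\end{document}
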